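\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\rn}{\mathbb{R}^n}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Combination of solutions by rescaling]{A rescaling proof of Salani's theorem on the combination of solutions of elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Salani's comparison theorem for solutions of fully nonlinear elliptic equations in a Minkowski combination of domains. A rescaling at the contact points turns the $p$-mean of the solutions into an arithmetic mean, up to an error of fourth order. This replaces the Hessian computations of the earlier proofs and treats all exponents at once.
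\end{abstract}

\maketitle

\section{Introduction}

Many elliptic problems behave concavely under Minkowski addition: the solution in an average of two domains lies above a suitable average of the two solutions. Here is a model case. Let $\Omega_0,\Omega_1\subset\rn$ be smooth bounded convex domains, let $\mu\in(0,1)$ and $\Omega_\mu=(1-\mu)\Omega_0+\mu\Omega_1$, and for $i=0,1,\mu$ let $u_i$ solve
$$
\Delta u_i+f(x)=0\ \text{ in }\Omega_i,\qquad u_i=0\ \text{ on }\partial\Omega_i,
$$
where $f$ is smooth, positive and concave in a ball containing the closures of these sets. Then
$$
u_\mu\big((1-\mu)x_0+\mu x_1\big)^{1/3}\geq(1-\mu)\,u_0(x_0)^{1/3}+\mu\,u_1(x_1)^{1/3}
$$
for $x_0\in\Omega_0$ and $x_1\in\Omega_1$. For $\Omega_0=\Omega_1$ this is a concavity theorem of Kennington \cite{Ke}. Salani \cite[Theorem 4.1]{S} proved such an inequality, with an exponent $p\in[0,1)$ in place of $1/3$, for three possibly different fully nonlinear equations linked by a structure condition. His result, stated below as Theorem \ref{main}, is the basis of the theory of mean width rearrangements.

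The general strategy goes back to Alvarez, Lasry and Lions \cite{ALL}: one shows that a supremal convolution of $u_0$ and $u_1$ is a viscosity subsolution in $\Omega_\mu$, and then applies a comparison principle. The difficulty is an inequality between Hessian matrices, which has been obtained in two ways. Salani, following \cite{BS}, uses Lagrange multipliers, builds a nonlinear barrier touching the convolution from below, and computes its gradient and Hessian, with a separate barrier for $p=0$. Ishige, Liu and Salani \cite{ILS1,ILS2} work with the derivatives of $u_i^p$ or $\log u_i$ and with a block matrix inequality, which the Crandall--Ishii lemma provides even for nonsmooth solutions; see also \cite{CF} for $p=0$. Even for smooth solutions, this second route requires transforming the Hessians and cancelling the rank one terms that appear.

Here we keep the strategy and remove these computations. If $u_i$ takes the value $s_i$ at the contact point $x_i$, we look at
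$$
U_i(h)=\frac{u_i(x_i+s_i^p\,h)}{s_i}\,.
$$
The rescaled functions have the same value and the same gradient at the origin, so they differ by $O(|h|^2)$. Hence their $p$-mean differs from their arithmetic mean by $O(|h|^4)$, and the Hessian inequality becomes the one for a linear combination. No barrier, transformed equation or block matrix is needed, and $p=0$ is not a special case of the argument. The only derivative of the mean that we evaluate is the first derivative of a function of one variable.

Some ingredients are borrowed. Moving the contact points at different speeds is an idea of Kennington \cite{Ke}, and the speeds $s_i^p$ occur both in the barrier of \cite{S} and in the proof of \cite[Theorem 2.2]{ILS2}. Direct use of an upper test function appears, for the minimum in place of the $p$-mean, in \cite[Lemma 4.2]{Ak}. The boundary argument in Lemma \ref{conv} is a shortened form of \cite[Lemma 3.3]{S}. The new point, to our knowledge, is the reduction to the arithmetic mean. No result of these papers is used in the proof.

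Section 2 fixes the notation, and Section 3 treats the convolution. The theorem is stated in Section 4 and proved in Section 5. Section 6 contains two examples that settle how its hypotheses must be read. Numbering and wording from \cite{S} refer to the first arXiv version.

\section{Notation and preliminaries}

Throughout, $n\geq2$ and $S_n$ is the space of real symmetric $n\times n$ matrices. We fix $\mu\in(0,1)$ and put $\mu_0=1-\mu$, $\mu_1=\mu$. Sums over $i$ run over $i=0,1$.

\subsection{Viscosity solutions}
An \emph{operator} in an open set $\Omega$ is a continuous function $F(x,r,\xi,A)$ on $\Omega\times[0,\infty)\times\rn\times S_n$ which is nonincreasing in $r$ (proper) and nondecreasing in $A$ (elliptic). A function $\phi$ \emph{touches $v$ from above at $x$} if $\phi(x)=v(x)$ and $\phi\geq v$ near $x$. A continuous function $v\geq0$ is a \emph{viscosity subsolution} of $F=0$ if
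$$
F\big(x,v(x),D\phi(x),D^2\phi(x)\big)\geq0
$$
whenever a $C^2$ function $\phi$ touches $v$ from above at $x\in\Omega$. Reversing both inequalities defines supersolutions, and a viscosity solution is both; see \cite{CIL}. We consider two forms of the comparison principle.

\smallskip
\noindent(CP) \emph{If $v\in C(\overline\Omega)$ is a viscosity subsolution, $u\in C(\overline\Omega)\cap C^2(\Omega)$ is a classical supersolution and $v\leq u$ on $\partial\Omega$, then $v\leq u$ in $\Omega$.}

\smallskip
\noindent(CP$'$) \emph{The same holds when $u\in C(\overline\Omega)$ is a viscosity supersolution.}

\subsection{Minkowski addition}
Let $\Omega_0,\Omega_1\subset\rn$ be nonempty bounded open convex sets. The set $\Omega_\mu=\sum\mu_i\Omega_i$ is open, and $\overline\Omega_\mu=\sum\mu_i\overline\Omega_i$ by compactness. A \emph{decomposition} of $x\in\overline\Omega_\mu$ is a pair $(x_0,x_1)\in\overline\Omega_0\times\overline\Omega_1$ with $x=\sum\mu_ix_i$. We note that
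\begin{equation}\label{bdry}
\text{every decomposition of a point of $\partial\Omega_\mu$ lies in $\partial\Omega_0\times\partial\Omega_1$.}
\end{equation}
Indeed, if for instance $x_1\in\Omega_1$, there are arbitrarily small $h$ with $x_0+\mu_1h\in\Omega_0$ and $x_1-\mu_0h\in\Omega_1$, and this pair shows that $x\in\Omega_\mu$.

\subsection{Power means}
For $a_0,a_1\geq0$ and positive weights $\lambda=(\lambda_0,\lambda_1)$ with sum $1$, set
$$
M_p(a_0,a_1;\lambda)=\big(\lambda_0a_0^p+\lambda_1a_1^p\big)^{1/p}\quad(p>0),\qquad M_0(a_0,a_1;\lambda)=a_0^{\lambda_0}a_1^{\lambda_1}.
$$
We write $\mu$ also for the weights $(\mu_0,\mu_1)$. Two facts will be used, both valid for every $p\geq0$.

First, rescaling the arguments only changes the weights. If $s_0,s_1>0$ and $s=M_p(s_0,s_1;\mu)$, then the numbers $\lambda_i=\mu_is_i^p/s^p$ have sum $1$, and by definition
\begin{equation}\label{reweight}
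M_p(s_0a_0,s_1a_1;\mu)=s\,M_p(a_0,a_1;\lambda).
\end{equation}
Second, the $p$-mean is tangent to the arithmetic mean along the diagonal:
\begin{equation}\label{tangent}
M_p(a_0,a_1;\lambda)=\lambda_0a_0+\lambda_1a_1+O\big(|a_0-a_1|^2\big)\qquad\text{as }a_0,a_1\to1.
\end{equation}
Indeed, the left side is $a_0\,g(a_1/a_0)$, where $g(r)=M_p(1,r;\lambda)$ is smooth for $r>0$, with $g(1)=1$ and $g'(1)=\lambda_1$.

\section{The $(p,\mu)$-convolution}

Let $p\in[0,1)$. For $i=0,1$, let $u_i\in C(\overline\Omega_i)\cap C^1(\Omega_i)$ be positive in $\Omega_i$ and zero on $\partial\Omega_i$.

\begin{definition}[\cite{S}]
The \emph{$(p,\mu)$-convolution} of $u_0$ and $u_1$ is the function on $\overline\Omega_\mu$ given by
$$
w(x)=\max\big\{M_p(u_0(x_0),u_1(x_1);\mu)\,:\,(x_0,x_1)\text{ is a decomposition of }x\big\}.
$$
The maximum exists by compactness, and a decomposition attaining it is called \emph{optimal}.
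\end{definition}

When $p>0$ we assume the Hopf type condition
\begin{equation}\label{hopf}
\liminf_{y\to x}\frac{\partial u_i}{\partial\nu}(y)>0
\end{equation}
for $i=0,1$, every $x\in\partial\Omega_i$ and every direction $\nu$ pointing into $\Omega_i$ at $x$.

\begin{lemma}\label{conv}
Optimal decompositions of points of $\Omega_\mu$ lie in $\Omega_0\times\Omega_1$. Moreover $w\in C(\overline\Omega_\mu)$ and $w=0$ on $\partial\Omega_\mu$.
\end{lemma}

\begin{proof}
Let $(x_0,x_1)$ be optimal for $x\in\Omega_\mu$. Since $x$ has a decomposition in $\Omega_0\times\Omega_1$, we have $w(x)>0$. So one of the two points, say $x_1$, is interior, and both are if $p=0$. Suppose that $p>0$ and $x_0\in\partial\Omega_0$. For $y\in\Omega_0$ near $x_0$, compare $(x_0,x_1)$ with the decomposition $(y,y')$, where $y'=x_1-\frac{\mu_0}{\mu_1}(y-x_0)$. This gives
$$
\mu_0\,u_0(y)^p\leq\mu_1\big(u_1(x_1)^p-u_1(y')^p\big)=O(|y-x_0|).
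$$
But \eqref{hopf} yields $u_0(y)\geq c\,|y-x_0|$, with $c>0$, as $y\to x_0$ along an inward ray. Since $p<1$, this is a contradiction.

By \eqref{bdry}, $w=0$ on $\partial\Omega_\mu$. The function $w$ is upper semicontinuous, because optimal decompositions of points tending to $x$ subconverge to a decomposition of $x$. It is lower semicontinuous on $\partial\Omega_\mu$ because $w\geq0$, and at $x\in\Omega_\mu$ because $w(x+h)\geq M_p(u_0(x_0+h),u_1(x_1+h);\mu)$ for small $h$.
\end{proof}

\section{The main theorem}

For $i=0,1,\mu$, let $F_i$ be an operator in $\Omega_i$ and consider the problem
\begin{equation}\tag{$P_i$}
F_i(x,u_i,Du_i,D^2u_i)=0\ \text{ and }\ u_i>0\ \text{ in }\Omega_i,\qquad u_i=0\ \text{ on }\partial\Omega_i.
\end{equation}
Solutions are continuous in $\overline\Omega_i$, and classical solutions are also $C^2$ in $\Omega_i$. For $\theta\in\rn$ and $s>0$ put
$$
H_i^\theta(x,s,A)=F_i\big(x,s,s^{1-p}\theta,s^{1-3p}A\big).
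$$

\noindent\textbf{Assumption $(A_{\mu,p})$.} \emph{For all $\theta\in\rn$, $x_i\in\Omega_i$, $s_i>0$ and $A_i\in S_n$,}
$$
H_\mu^\theta\Big(\sum\mu_ix_i,\;M_p(s_0,s_1;\mu),\;\sum\mu_iA_i\Big)\geq\min_{i=0,1}H_i^\theta(x_i,s_i,A_i).
$$
This is the assumption of \cite{S}, where it is written in the variable $t=s^p$ if $p>0$ and $t=\log s$ if $p=0$.

\begin{theorem}[Salani]\label{main}
Let $p\in[0,1)$ and assume $(A_{\mu,p})$. Let $u_0$ and $u_1$ be classical solutions of $(P_0)$ and $(P_1)$, satisfying \eqref{hopf} if $p>0$. Let $u_\mu$ be a classical solution of $(P_\mu)$, with $F_\mu$ satisfying {\rm(CP)}, or a viscosity solution, with $F_\mu$ satisfying {\rm(CP$'$)}. Then
\begin{equation}\label{concl}
u_\mu\big((1-\mu)x_0+\mu x_1\big)\geq M_p\big(u_0(x_0),u_1(x_1);\mu\big)
\end{equation}
for all $x_0\in\Omega_0$ and $x_1\in\Omega_1$.
\end{theorem}

The statement makes explicit two conventions on which the proof in \cite{S} also relies. The comparison principle must apply to $u_\mu$, whereas \cite{S} allows a viscosity solution but writes down only (CP). Also, for $p=0$ the variable $t=\log s$ must range over $\RR$, whereas \cite{S} writes $t>0$ for all $p$. Section 6 shows that the theorem is false without either convention. For strictly proper $F_\mu$, which is the sufficient condition for (CP) given in \cite{S}, Remark \ref{strict} covers every viscosity solution $u_\mu$ directly.

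\section{Proof of Theorem \ref{main}}

\begin{lemma}\label{sub}
The function $w$ is a viscosity subsolution of $F_\mu=0$ in $\Omega_\mu$.
\end{lemma}

\begin{proof}
Let $\bar x\in\Omega_\mu$ and let $(x_0,x_1)\in\Omega_0\times\Omega_1$ be an optimal decomposition of $\bar x$. Put $s_i=u_i(x_i)$, $s=w(\bar x)=M_p(s_0,s_1;\mu)$ and $\lambda_i=\mu_is_i^p/s^p$. For small $h\in\rn$ define
$$
U_i(h)=\frac{u_i(x_i+s_i^ph)}{s_i},\qquad W(h)=\frac{w(\bar x+s^ph)}{s}.
$$
These functions equal $1$ at the origin. Since $\sum\mu_i(x_i+s_i^ph_i)=\bar x+s^p\sum\lambda_ih_i$, the definition of $w$ together with \eqref{reweight} and \eqref{tangent} gives, for some constant $C$ and all small $h_0,h_1$,
\begin{equation}\label{key}
\begin{split}
W\Big(\sum\lambda_ih_i\Big)&\geq M_p\big(U_0(h_0),U_1(h_1);\lambda\big)\\
&\geq\sum\lambda_iU_i(h_i)-C\,|U_0(h_0)-U_1(h_1)|^2 .
\end{split}
\end{equation}

Let $\phi\in C^2$ touch $w$ from above at $\bar x$, and put $\Phi(h)=\phi(\bar x+s^ph)/s$. By \eqref{key},
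$$
\Phi\Big(\sum\lambda_ih_i\Big)-\sum\lambda_iU_i(h_i)+C\,|U_0(h_0)-U_1(h_1)|^2
$$
has a local minimum, equal to $0$, at $h_0=h_1=0$. The last term has zero gradient there, so
$$
D\Phi(0)=DU_0(0)=DU_1(0)=:\theta .
$$
Consequently the last term is $O(|h|^4)$ when $h_0=h_1=h$, and therefore
$$
D^2\Phi(0)\geq\sum\lambda_iD^2U_i(0).
$$
Multiply this inequality by $s^p$ and return to the original variables. With $A_i=s_i^{3p-1}D^2u_i(x_i)$, we obtain
\begin{equation}\label{jets}
D\phi(\bar x)=s^{1-p}\theta,\qquad Du_i(x_i)=s_i^{1-p}\theta,\qquad s^{3p-1}D^2\phi(\bar x)\geq\sum\mu_iA_i .
\end{equation}
The equation for $u_i$ at $x_i$ now reads $H_i^\theta(x_i,s_i,A_i)=0$. By ellipticity and $(A_{\mu,p})$,
\begin{equation}\label{last}
F_\mu\big(\bar x,s,D\phi(\bar x),D^2\phi(\bar x)\big)\geq H_\mu^\theta\Big(\bar x,s,\sum\mu_iA_i\Big)\geq0 .
\end{equation}
This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
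By Lemmas \ref{conv} and \ref{sub}, $w\in C(\overline\Omega_\mu)$ is a viscosity subsolution vanishing on $\partial\Omega_\mu$. The comparison principle gives $w\leq u_\mu$, which is \eqref{concl}.
\end{proof}

\begin{remark}\label{strict}
If $F_\mu$ is strictly decreasing in $r$, then \eqref{concl} holds for every viscosity solution $u_\mu$, with no comparison hypothesis. Suppose that $w-u_\mu$ has a maximum $\delta>0$ at some $\bar x$, necessarily in $\Omega_\mu$, and use the notation above. When $\sum\lambda_ih_i=0$, the left side of \eqref{key} equals $1$, so the right side has a constrained maximum at the origin. This gives $DU_0(0)=DU_1(0)=:\theta$. Thus the $C^2$ function $\Psi=\sum\lambda_iU_i-C|U_0-U_1|^2$ touches $W$ from below at $0$, with gradient $\theta$ and Hessian $\sum\lambda_iD^2U_i(0)$ there. Hence $\psi(x)=s\,\Psi((x-\bar x)/s^p)$ satisfies \eqref{jets}, and so \eqref{last}, in place of $\phi$. Since $\psi-\delta$ touches $u_\mu$ from below at $\bar x$, we reach the contradiction
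$$
0\geq F_\mu\big(\bar x,s-\delta,D\psi(\bar x),D^2\psi(\bar x)\big)>F_\mu\big(\bar x,s,D\psi(\bar x),D^2\psi(\bar x)\big)\geq0 .
$$
\end{remark}

\subsection{A generalization}
The same proof gives the version for several domains \cite[Theorem 5.2]{S}. As in \cite{ILS1}, convexity can be dropped and \eqref{hopf} can be replaced by a growth condition. Let $\Omega_1,\dots,\Omega_m$ be nonempty bounded open sets, let $\mu=(\mu_1,\dots,\mu_m)$ be positive weights with sum $1$, and define $\Omega_\mu$, $M_p$, $(P_i)$ and $H_i^\theta$ with $m$ terms in place of two.

\begin{theorem}
Let $p\geq0$ and let $u_i$ be a classical solution of $(P_i)$ for $i=1,\dots,m$. If $p>0$, assume that $\limsup_{y\to x}u_i(y)^p/|y-x|=+\infty$ at every $x\in\partial\Omega_i$. Assume that
$$
H_\mu^\theta\Big(\sum_{i=1}^m\mu_ix_i,\;M_p(s_1,\dots,s_m;\mu),\;\sum_{i=1}^m\mu_iA_i\Big)\geq0
$$
whenever $H_i^\theta(x_i,s_i,A_i)=0$ for $i=1,\dots,m$. If $u_\mu$ and $F_\mu$ are as in Theorem \ref{main}, then
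$$
u_\mu\Big(\sum_{i=1}^m\mu_ix_i\Big)\geq M_p\big(u_1(x_1),\dots,u_m(x_m);\mu\big)\qquad\text{for all }x_i\in\Omega_i .
$$
\end{theorem}

\begin{proof}
For \eqref{bdry}, if some $x_j$ is interior, move all the other points slightly into their domains and compensate by moving $x_j$. In Lemma \ref{conv}, move one boundary point $x_i$ and one interior point $x_j$, keeping the rest fixed. This gives $u_i(y)^p=O(|y-x_i|)$, against the growth condition. Taylor's formula for $M_p(1,r_2,\dots,r_m;\lambda)$ gives \eqref{tangent} with error $O(\sum_i|a_i-a_1|^2)$. The proof of Lemma \ref{sub} is then unchanged, with $\sum_i|U_i(h_i)-U_1(h_1)|^2$ as the error term in \eqref{key}, and it uses the structure condition only at zeros of the $H_i^\theta$. The comparison principle concludes the proof.
\end{proof}

\section{Examples}

We show that the two conventions of Section 4 are necessary. In both examples $\Omega_0=\Omega_1=\Omega_\mu$ is the unit ball, \eqref{hopf} holds, and \eqref{concl} fails at $x_0=x_1=0$.

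\begin{example}
Condition (CP) alone does not suffice when $u_\mu$ is only a viscosity solution. Take
$$
F_0=F_1\equiv0,\qquad F_\mu(x,r,\xi,A)=\big|\,|x|\,\xi+x\,\big|,\qquad u_0=u_1=2(1-|x|^2).
$$
Since $F_\mu\geq0$, assumption $(A_{\mu,p})$ holds for every $p$. A classical supersolution of $F_\mu=0$ would have gradient $-x/|x|$ for $x\neq0$, which is impossible, so (CP) holds vacuously. The function $u_\mu=1-|x|$ is a viscosity solution: it is a classical solution away from the origin, and $F_\mu$ vanishes at $x=0$. Yet $u_\mu(0)=1<2=u_0(0)$.
\end{example}

\begin{example}
For $p=0$ it does not suffice to require $(A_{\mu,0})$ for $t_i=\log s_i>0$. Take
$$
F_0=F_1=\min\{0,1-2r\},\qquad F_\mu=\max\{\operatorname{tr}A+1,-1\}.
$$
For $s_i>1$ we have $H_i^\theta\leq-1\leq H_\mu^\theta$, so the restricted assumption holds. The equation $F_\mu=0$ has the same sub- and supersolutions as $\Delta u+1=0$, so (CP) holds. The functions $u_0=u_1=(1-|x|^2)/2$ and $u_\mu=(1-|x|^2)/(2n)$ are classical solutions, and $u_\mu(0)<u_0(0)$.
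\end{example}

\end{document}
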